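\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathcal{C}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\uq}{u_q(\mathfrak{sl}_2)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\title{Kernels of non-semisimple quantum representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A modular category, semisimple or not, gives projective representations of mapping class groups by a construction of Lyubashenko. For the small quantum group $\uq$, Dehn twists act with infinite order, and it has been asked whether these representations are faithful. We answer negatively when $q$ has order $3$: the kernel contains a non-abelian free group for every closed surface of genus at least $3$, and for every surface of genus at least $2$ with one boundary component. For an arbitrary modular category, we show that faithfulness in large genus requires a simple object whose tensor powers are faithful representations of all pure braid groups, modulo their centers. We also obtain unfaithfulness in large genus for the triplet algebras of central charges $-2$ and $-7$. The case where $q$ has odd order at least $5$ remains open.
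\end{abstract}

\maketitle

\section{Introduction and overview}

It is not known whether the mapping class group of a closed surface of genus at least $3$ is linear. Quantum topology supplies many finite dimensional projective representations of these groups. In 1991, Reshetikhin and Turaev \cite{RT} constructed invariants of $3$-manifolds from semisimple quotients of categories of modules over quantum groups. The associated $SU(2)$ representations are asymptotically faithful, by Andersen \cite{And} and by Freedman, Walker and Wang \cite{FWW}. None of them is faithful, since Dehn twists act with finite order.

In 1995, Lyubashenko \cite{Lyu} removed the semisimplicity assumption. The mapping class group then acts on tensor powers of the \emph{coend} of a modular category. The basic example is the category of modules over the small quantum group $\uq$, where $q$ has odd order $r\geq 3$.

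Non-semisimple theories escape the obstruction coming from Dehn twists. This was shown by Blanchet, Costantino, Geer and Patureau-Mirand \cite{BCGP} for unrolled quantum groups, and by De Renzi, Gainutdinov, Geer, Patureau-Mirand and Runkel \cite{DGGPR} for the Lyubashenko representations of $\uq$. The latter thus became candidates for faithful representations, see also the homological model of De Renzi and Martel \cite{DM}. Detcherry and Martel \cite{DeM} have studied the kernels of related homological representations and found degeneracies of their intersection pairings. As far as we know, faithfulness of the Lyubashenko representations of $\uq$ in genus at least $3$ had not been decided for any odd $r$.

In this article, we decide the case $r=3$. Theorem~\ref{thsl2} gives a non-abelian free group of mapping classes, supported in a subsurface of genus $2$, which acts trivially whatever the ambient surface is. This comes from two general results. Theorem~\ref{main1} reduces the construction of a kernel, for any modular category, to a question on braid groups and simple objects. Theorem~\ref{main2} answers that question whenever the nilpotent part of the double braiding factors through the unit object. The second result is needed because twists of infinite order survive the first reduction: for $r=3$ they act with Jordan blocks on tensor powers of the Steinberg module. Our method does not decide the cases $r\geq5$, nor the closed surface of genus $2$.

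Two classical ideas enter the proof. The first is Long's observation that non-central normal subgroups of a mapping class group intersect non-trivially \cite{Long}. The second, used by Moody \cite{Moo} and Bigelow \cite{Big} for the Burau representation, is to look for two intersecting arcs whose pairing vanishes. Our pair of arcs comes from a cancellation of transvections which is familiar for the Burau representation at $t=-1$.

Section~\ref{seccat} collects what we need on coends and braidings, and Section~\ref{sectop} what we need on braids and surfaces. The two general theorems are stated and proved in Section~\ref{secmain}. Section~\ref{secapp} treats the small quantum group and the triplet algebras.

\section{Categorical preliminaries}\label{seccat}

We work over $\mathbb{C}$ and treat monoidal categories as strict.

\subsection{Modular categories and coends}
A \emph{modular category} $\C$ is a finite ribbon tensor category whose transparent objects are the direct sums of copies of the unit $\un$. It need not be semisimple. Its tensor product is exact in each variable. We denote its braiding by $\tau$, and its coend by
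\[L=\int^{X\in\C}X^*\otimes X,\qquad \iota_X\colon X^*\otimes X\to L .\]

\begin{lemma}\label{lemepi}
For $h\geq1$, the object $L^{\otimes h}$ is the sum of the images of the morphisms $\iota_{P_1}\otimes\dots\otimes\iota_{P_h}$, where $P_1,\dots,P_h$ run over the indecomposable projective objects.
\end{lemma}

\begin{proof}
By the universal property, $L$ is the sum of the images of all the $\iota_X$. If $p\colon P\to X$ is an epimorphism with $P$ projective, dinaturality gives
\[\iota_X(\id\otimes p)=\iota_P(p^*\otimes\id),\]
so the image of $\iota_X$ lies in that of $\iota_P$. Dinaturality also shows that the image of $\iota_{P\oplus P'}$ is the sum of the images of $\iota_P$ and $\iota_{P'}$. This proves the case $h=1$, and exactness of $\otimes$ gives the general case.
\end{proof}

\subsection{Double braiding}\label{secdouble}
For objects $X,Y$, the double braiding $\tau_{Y,X}\tau_{X,Y}$ belongs to the finite dimensional algebra $\End(X\otimes Y)$. It has a Jordan decomposition
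\[\tau_{Y,X}\tau_{X,Y}=s_{X,Y}+n_{X,Y},\]
where $s_{X,Y}$ is semisimple, $n_{X,Y}$ is nilpotent, and the two commute. By Etingof's extension of Vafa's theorem \cite{Eti}, the eigenvalues of the double braiding in a finite braided tensor category are roots of unity. Hence $s_{X,Y}$ has finite order.

\subsection{Pure braid actions}
Let $B_n$ be the braid group, with standard generators $\sigma_1,\dots,\sigma_{n-1}$, and let $\PB_n$ be the pure braid group. For objects $Y_1,\dots,Y_n$, the braiding defines an action of $\PB_n$ on $Y_1\otimes\dots\otimes Y_n$, natural in each variable. We denote its kernel by
\[K(Y_1,\dots,Y_n)\subset\PB_n .\]
For a group $G$, we write $\gamma_1G=G$ and $\gamma_{m+1}G=[G,\gamma_mG]$.

\begin{lemma}\label{lemfiltration}
Let $G\subset\PB_n$ be a subgroup which is contained in $K(X_1,\dots,X_n)$ whenever each $X_i$ is a composition factor of $Y_i$. Then $\gamma_mG\subset K(Y_1,\dots,Y_n)$ for all sufficiently large $m$.
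\end{lemma}

\begin{proof}
Choose a composition series of each $Y_i$, and give $Y=Y_1\otimes\dots\otimes Y_n$ the tensor product filtration. By naturality, $\PB_n$ preserves it. By exactness, the associated graded object is a direct sum of products $X_1\otimes\dots\otimes X_n$ of composition factors, each with its own pure braid action.

Let $J\subset\End(Y)$ consist of the endomorphisms which strictly lower the filtration. The image of $G$ lies in $1+J$, so the image of $\gamma_mG$ lies in $1+J^m$. Since the filtration is finite, $J^m=0$ for large $m$.
\end{proof}

\section{Topological preliminaries}\label{sectop}

Our reference for braid groups and mapping class groups is \cite{FM}.

\subsection{Normal subgroups of pure braid groups}
Let $n\geq3$. The center of $\PB_n$ is generated by the full twist. The full twist has non-zero exponent sum, so the center meets $[\PB_n,\PB_n]$ trivially. The kernel $F$ of the map $\PB_n\to\PB_{n-1}$ which forgets the last strand is free of rank $n-1$.

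The centralizer of $F$ in $\PB_n$ is the center. Indeed, the quotient of $\PB_n$ by its center is the pure mapping class group of a sphere with $n+1$ punctures. Conjugation on $F$ is the natural action of this group on the fundamental group of the sphere with $n$ punctures, based at the remaining one, and this action is faithful.

We call a subgroup \emph{non-central} if it is not contained in the center. The next lemma is a form of Long's observation \cite{Long}.

\begin{lemma}\label{lemlong}
The intersection of finitely many non-central normal subgroups of $\PB_n$ contains a non-abelian free group.
\end{lemma}

\begin{proof}
If $K$ is normal and non-central, then $K\cap F$ contains $[K,F]\neq1$. A non-trivial normal subgroup of the non-abelian free group $F$ is itself non-abelian free. Two such subgroups $K_1,K_2$ cannot commute, since centralizers of non-trivial elements of $F$ are cyclic. Hence $K_1\cap K_2\supset[K_1,K_2]\neq1$, and we conclude by induction.
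\end{proof}

\subsection{Pure braids as mapping classes}
Let $\Sigma_g$ be the closed oriented surface of genus $g$, and $\Sigma_{g,1}$ the one with one boundary component. Cutting $\Sigma_{h,1}$ along the standard meridians of its $h$ handles gives a disc $D$ with $2h$ holes. We number the holes so that $2i-1$ and $2i$ come from the $i$th meridian. The mapping class group of $D$ is the framed pure braid group $\PB_{2h}\times\mathbb{Z}^{2h}$. Taking zero framings and regluing, we get a homomorphism
\[j\colon\PB_{2h}\to\Mod(\Sigma_{h,1}).\]

\begin{lemma}\label{leminj}
The homomorphism $j$ is injective. It remains so after composition with the natural map to $\Mod(\Sigma_{g,1})$ for $g\geq h$, or to $\Mod(\Sigma_g)$ for $g>h$. It sends $[\PB_{2h},\PB_{2h}]$ into the Torelli group.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.18]{FM}, the kernel of $\Mod(D)\to\Mod(\Sigma_{h,1})$ is generated by the quotients of the twists about the holes $2i-1$ and $2i$. It therefore lies in the factor $\mathbb{Z}^{2h}$. By the same theorem, $\Mod(\Sigma_{h,1})$ embeds in the other groups mentioned.

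The group $\Mod(D)$ is generated by Dehn twists about curves in $D$. These curves have pairwise zero algebraic intersection, so their twists commute on homology.
\end{proof}

\subsection{Lyubashenko representations}\label{seclyu}
A modular category $\C$ gives homomorphisms
\[\rho_{g,1}\colon\Mod(\Sigma_{g,1})\to\mathrm{Aut}_\C(L^{\otimes g})/\mathbb{C}^\times,\qquad
\rho_g\colon\Mod(\Sigma_g)\to\mathrm{PGL}\big(\Hom(L^{\otimes g},\un)\big).\]
We use the following properties of the construction, see \cite{Lyu,KL,DGGPR}.
\begin{enumerate}
\item[(L1)] The representation $\rho_g$ is induced by $\rho_{g,1}$. For $g\geq h$, an element $f$ of $\Mod(\Sigma_{h,1})$ acts on $L^{\otimes g}$ by $\rho_{h,1}(f)\otimes\id$.
\item[(L2)] For $\beta\in\PB_{2h}$, the class $\rho_{h,1}(j(\beta))$ is represented by the unique morphism $|\beta|$ such that, for all objects $Y_1,\dots,Y_h$,
\[|\beta|\circ(\iota_{Y_1}\otimes\dots\otimes\iota_{Y_h})=(\iota_{Y_1}\otimes\dots\otimes\iota_{Y_h})\circ\beta_{Y_1^*,Y_1,\dots,Y_h^*,Y_h}.\]
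\end{enumerate}
Property (L2) expresses that a Dehn twist about a curve in $D$ acts by the ribbon twist of the strands it encloses. The morphism $|\beta|$ exists by the universal property of the coend; it is the universal morphism of $\beta$ in the sense of \cite[Section 2.5]{Lal}. The opposite orientation convention replaces $\beta$ by its mirror image, which does not affect our statements.

\section{Construction of kernels}\label{secmain}

\subsection{Organization and main results}
Fix a modular category $\C$. We name the conclusion we are aiming at.

\begin{definition}
The category $\C$ has a \emph{free kernel in genus $h$} if the kernel of $\rho_{h,1}\circ j$ contains a non-abelian free subgroup of $[\PB_{2h},\PB_{2h}]$.
\end{definition}

By Lemma~\ref{leminj} and (L1), the kernels of $\rho_{g,1}$ for all $g\geq h$, and of $\rho_g$ for all $g>h$, then contain a non-abelian free subgroup of the Torelli group.

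\begin{theorem}\label{main1}
Let $\C$ have $s$ isomorphism classes of simple objects, and let $k\geq3$. Suppose that, for every simple object $X$, the action of $\PB_k$ on $X^{\otimes k}$ has non-central kernel. Then $\C$ has a free kernel in genus $h$ as soon as $2h>s(k-1)$.

Consequently, if $\rho_g$ is faithful for infinitely many $g$, there is a simple object $X$ such that, for all $k\geq3$, the kernel of the action of $\PB_k$ on $X^{\otimes k}$ is central.
\end{theorem}

For an even integer $N>0$, define elements of $\PB_4$ by
\begin{equation}\label{eqword}
\alpha=\sigma_2^N,\qquad \varphi=\sigma_1^N\sigma_3^{-N},\qquad
w_N=\big[\alpha,[\alpha,\varphi\alpha\varphi^{-1}]\big].
\end{equation}

\begin{theorem}\label{main2}
Let $X$ be a simple object such that $n_{X,X}$ factors through $\un$. Then, for some $N$, the non-central braid $w_N$ acts trivially on $X^{\otimes4}$.

If all $s$ simple objects of $\C$ have this property, then $\C$ has a free kernel in genus $h$ as soon as $2h>3s$.
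\end{theorem}

We first pass from the coend to simple objects, and then establish the relation~$w_N=1$.

\subsection{From the coend to simple objects}
Call a sequence $(X_1,\dots,X_{2h})$ of simple objects \emph{matched} if, for each $i$, there is an indecomposable projective object $P_i$ such that $X_{2i-1}$ is a composition factor of $P_i^*$ and $X_{2i}$ is a composition factor of $P_i$.

\begin{proposition}\label{propreduction}
Let $h\geq2$. If $K(X_1,\dots,X_{2h})$ is non-central for every matched sequence, then $\C$ has a free kernel in genus $h$.
\end{proposition}

\begin{proof}
There are finitely many matched sequences up to isomorphism. By Lemma~\ref{lemlong}, the corresponding kernels contain a common non-abelian free group $G$. There are also finitely many indecomposable projective objects. By Lemma~\ref{lemfiltration}, there is therefore a single $m\geq2$ such that
\[\gamma_mG\subset K(P_1^*,P_1,\dots,P_h^*,P_h)\]
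for all indecomposable projective $P_1,\dots,P_h$. For $\beta\in\gamma_mG$, property (L2) gives
\[(|\beta|-\id)\circ(\iota_{P_1}\otimes\dots\otimes\iota_{P_h})=0 .\]
Hence $|\beta|=\id$ by Lemma~\ref{lemepi}. Finally, $\gamma_mG$ is a non-abelian free subgroup of $[\PB_{2h},\PB_{2h}]$.
\end{proof}

\begin{lemma}\label{lemsubsequence}
Let $3\leq k\leq n$. Suppose that the action of $\PB_k$ on $X^{\otimes k}$ has non-central kernel, and that $X$ occurs at least $k$ times among $X_1,\dots,X_n$. Then $K(X_1,\dots,X_n)$ is non-central.
\end{lemma}

\begin{proof}
Permuting the objects replaces the kernel by a conjugate under $B_n$. We may thus assume $X_1=\dots=X_k=X$. A non-central element of $\PB_k$ which acts trivially on $X^{\otimes k}$ then belongs to $K(X_1,\dots,X_n)$. It is not a power of the full twist on $n$ strands, as one sees by forgetting the last $n-k$ strands.
\end{proof}

\subsection{A relation on four strands}

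\begin{lemma}\label{lemnontrivial}
The braid $w_N$ is not central in $\PB_4$.
\end{lemma}

\begin{proof}
Forgetting the fourth strand sends $\varphi$ to $x=\sigma_1^N$ and $\alpha$ to $y=\sigma_2^N$. Since $\sigma_1^2$ and $\sigma_2^2$ freely generate a free subgroup of $\PB_3$, so do $x$ and $y$. The image $[y,[y,xyx^{-1}]]$ of $w_N$ is therefore non-trivial. Thus $w_N$ is a non-trivial element of $[\PB_4,\PB_4]$, and is not central.
\end{proof}

The next computation takes place in the Temperley--Lieb algebra with loop value zero.

\begin{lemma}\label{lemTL}
Let $E_1,E_2,E_3$ be elements of a $\mathbb{C}$-algebra such that
\begin{equation}\label{eqTL}
E_i^2=0,\qquad E_iE_{i\pm1}E_i=E_i,\qquad E_1E_3=E_3E_1 .
\end{equation}
For $\lambda\in\mathbb{C}$, set $a=1+\lambda E_2$ and $f=(1+\lambda E_1)(1-\lambda E_3)$. Then
\[[a,[a,faf^{-1}]]=1 .\]
\end{lemma}

\begin{proof}
We have $f^{\pm1}=1\pm\lambda(E_1-E_3)-\lambda^2E_1E_3$. Since $E_2^2=0$ and $E_2E_1E_2=E_2E_3E_2$, it follows that
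\[E_2f^{\pm1}E_2=-\lambda^2E_2E_1E_3E_2 .\]
Applying this twice gives
\begin{equation}\label{eqtriple}
E_2f^{\pm1}E_2f^{\mp1}E_2=\lambda^4E_2\,(E_1E_3E_2E_1E_3)\,E_2=0,
\end{equation}
because $E_1E_3E_2E_1E_3=E_3(E_1E_2E_1)E_3=E_1E_3^2=0$.

Set $E=E_2$ and $E'=fE_2f^{-1}$. Both have square zero, and \eqref{eqtriple} says that $EE'E=E'EE'=0$. Hence the non-unital algebra $J$ generated by $E$ and $E'$ satisfies $J^3=0$. The elements $a=1+\lambda E$ and $faf^{-1}=1+\lambda E'$ lie in the group $1+J$, which is nilpotent of class at most $2$.
\end{proof}

\subsection{Proof of the two main theorems}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $2h>s(k-1)$, some simple object occurs at least $k$ times in any sequence of $2h$ simple objects. The first assertion follows from Lemma~\ref{lemsubsequence} and Proposition~\ref{propreduction}.

For the second, suppose that each simple $X$ has a non-central kernel on $k_X\geq3$ strands. By Lemma~\ref{lemsubsequence}, the largest of the $k_X$ works for all $X$. By the first assertion, $\rho_g$ is then unfaithful for all large $g$.
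\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Choose $M>0$ with $s_{X,X}^M=\id$, and set $N=2M$. If $n_{X,X}=0$, then $\alpha$ acts trivially on $X^{\otimes4}$, and so does $w_N$.

Suppose that $n_{X,X}\neq0$. Then $\Hom(X\otimes X,\un)\neq0$, so the simple object $X$ is self-dual. The spaces $\Hom(\un,X\otimes X)$ and $\Hom(X\otimes X,\un)$ are lines, spanned by a coevaluation $b$ and an evaluation $d$ with
\begin{equation}\label{eqsnake}
(\id_X\otimes d)(b\otimes\id_X)=\id_X=(d\otimes\id_X)(\id_X\otimes b).
\end{equation}
Every endomorphism of $X\otimes X$ which factors through $\un$ is a multiple of $e=bd$. This applies to $n_{X,X}$, so $e$ is nilpotent. As $e^2=(db)e$, we get $e^2=0$. It also applies to $s_{X,X}^{-1}n_{X,X}$. Therefore
\[\tau_{X,X}^N=(\id+s_{X,X}^{-1}n_{X,X})^M=\id+\lambda e\]
for some $\lambda\in\mathbb{C}$.

Let $E_i\in\End(X^{\otimes4})$ act by $e$ on the factors $i$ and $i+1$. The relations \eqref{eqTL} follow from $e^2=0$ and \eqref{eqsnake}. The braid $\sigma_i^{\pm N}$ acts by $1\pm\lambda E_i$. Thus $\alpha$ and $\varphi$ act by the elements $a$ and $f$ of Lemma~\ref{lemTL}, and $w_N$ acts trivially.

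The braid $w_N$ is non-central by Lemma~\ref{lemnontrivial}. The last assertion is Theorem~\ref{main1} with $k=4$.
\end{proof}

\section{Applications to the small quantum group and to triplet algebras}\label{secapp}

\subsection{The small quantum group}
Let $q$ be a root of unity of odd order $r\geq3$, and let $\C$ be the modular category of finite dimensional modules over the Hopf algebra $\uq$, of dimension $r^3$. Its simple objects are $V_0=\un,V_1,\dots,V_{r-1}$. They are self-dual, and $\dim V_i=i+1$. We write $P(V_i)$ for the projective cover of $V_i$.

For $r=3$, the standard description of these modules and of their tensor products (see \cite{CP,Sut}) gives the following facts.
\begin{enumerate}
\item[(U1)] The Steinberg module $V_2$ is projective. The composition factors of $P(V_0)$ and $P(V_1)$ belong to $\{V_0,V_1\}$.
\item[(U2)] We have $V_1\otimes V_1\cong V_0\oplus V_2$ and $V_2\otimes V_2\cong V_2\oplus P(V_0)$.
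\item[(U3)] The algebra $\End(P(V_0))$ has dimension $2$. Its radical is spanned by the map $P(V_0)\to V_0\to P(V_0)$ from the top to the socle.
\end{enumerate}

\begin{theorem}\label{thsl2}
Let $q$ have order $3$. The Lyubashenko representations of $\uq$ are not faithful on $\Mod(\Sigma_g)$ for $g\geq3$, nor on $\Mod(\Sigma_{g,1})$ for $g\geq2$. Their kernels contain a common non-abelian free subgroup of the Torelli group of $\Sigma_{2,1}$.
\end{theorem}

\begin{proof}
We check the hypothesis of Proposition~\ref{propreduction} for $h=2$. Let $(X_1,X_2,X_3,X_4)$ be matched. By (U1), each of the pairs $(X_1,X_2)$ and $(X_3,X_4)$ either equals $(V_2,V_2)$ or has both entries in $\{V_0,V_1\}$.

Suppose that $X_1,X_2\in\{V_0,V_1\}$. By (U2), the object $X_1\otimes X_2$ is semisimple without multiplicities. Its endomorphism algebra has no non-zero nilpotent element, so its double braiding has finite order by Section~\ref{secdouble}. A non-trivial power of $\sigma_1^2$ then lies in $K(X_1,X_2,X_3,X_4)$, and it is not central. If $X_3,X_4\in\{V_0,V_1\}$, we argue in the same way with $\sigma_3^2$.

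The remaining sequence is $(V_2,V_2,V_2,V_2)$. By (U1), there are no non-zero morphisms between $V_2$ and $P(V_0)$. By (U2) and (U3),
\[\End(V_2\otimes V_2)\cong\mathbb{C}\times\mathbb{C}[t]/(t^2),\]
where $t$ factors through $\un$. The nilpotent element $n_{V_2,V_2}$ is a multiple of $t$. By Theorem~\ref{main2}, the kernel $K(V_2,V_2,V_2,V_2)$ contains a non-central braid $w_N$.

Hence $\C$ has a free kernel in genus $2$.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item For $g\geq3$, every non-trivial normal subgroup of $\Mod(\Sigma_g)$ contains pseudo-Anosov classes \cite{Long}. So the kernel of $\rho_g$ contains such classes when $r=3$.
\item The argument gives nothing for $\Sigma_2$. On this surface, the curve around the holes $1,2$ is isotopic to the curve around the holes $3,4$, and $w_N$ becomes the trivial mapping class.
\item For $r\geq5$, the tensor square of the Steinberg module contains non-simple projective covers of non-trivial simple modules, and the proof above does not apply. Theorem~\ref{main1} still gives a necessary condition for faithfulness in large genus.
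\end{enumerate}
\end{remarks}

\subsection{The triplet algebras}
For $p\geq2$, the modules over the triplet vertex algebra $\mathcal{W}_p$ form a modular category \cite{TW,GN}. It has $2p$ simple objects $X_i^\pm$, for $1\leq i\leq p$, and $X_1^+=\un$. The central charges for $p=2$ and $p=3$ are $-2$ and $-7$.

\begin{theorem}
The representation $\rho_g$ associated with $\mathcal{W}_p$ is not faithful if $p=2$ and $g\geq8$, or if $p=3$ and $g\geq11$.
\end{theorem}

\begin{proof}
The fusion rules of \cite{TW} give, with equal signs on the left,
\begin{align*}
X_1^\pm\otimes X_1^\pm&\cong\un &&(p=2,3),\\
X_2^\pm\otimes X_2^\pm&\cong P(\un) &&(p=2),\\
X_2^\pm\otimes X_2^\pm&\cong\un\oplus X_3^+ &&(p=3),\\
X_3^\pm\otimes X_3^\pm&\cong X_3^+\oplus P(\un) &&(p=3).
\end{align*}
Here $X_p^+$ is simple and projective, and $\End(P(\un))$ is spanned by the identity and the nilpotent map $P(\un)\to\un\to P(\un)$. For each simple $X$, every nilpotent endomorphism of $X\otimes X$ therefore factors through $\un$. By Theorem~\ref{main2} with $s=2p$, there is a free kernel in genus $3p+1$. Hence $\rho_g$ is not faithful for $g\geq3p+2$.
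\end{proof}

\end{document}
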